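\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Morse index of extremal domains]{The Morse index of extremal domains in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extremal domains are the critical points of the first Dirichlet eigenvalue under a volume constraint. In the round sphere $\mathbb{S}^n$, those of Morse index zero are known to be the geodesic balls. We prove that every other extremal domain has index at least $n-2$. The bound becomes $n$ if the domain fills at most half of the sphere, and $n+1$ if it has a hyperplane of symmetry. We also show that a band around the equator has index exactly $n+1$. Hence the last bound is sharp, and the first is within three of the best possible in every dimension.
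\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb{S}^n\subset\mathbb{R}^{n+1}$, $n\geq 2$, be the unit sphere. By a \emph{domain} we mean a connected open set $\Omega\subset\mathbb{S}^n$ with smooth nonempty boundary, and we write $\lambda_1(\Omega)$ for its first Dirichlet eigenvalue. The Faber--Krahn inequality says that geodesic balls minimize $\lambda_1$ among domains of a given volume (see \cite[Chapter IV]{Chavel}). The critical points of this constrained problem are called \emph{extremal domains} \cite{PacardSicbaldi}. By the Hadamard formula \cite{ElSoufiIlias}, they are the domains on which the overdetermined problem
\begin{equation}\label{oep}
\left\{
\begin{array}{rl}
\Delta u+\lambda_1(\Omega)u=0 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,\\
\partial_\nu u=-1 & \text{on }\partial\Omega
\end{array}
\right.
\end{equation}
has a positive solution, where $\nu$ is the outward unit normal.

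An extremal domain contained in a hemisphere is a geodesic ball, by the extension of Serrin's theorem \cite{Serrin} due to Kumaresan and Prajapat \cite{KumaresanPrajapat}. The same holds for simply connected extremal domains in $\mathbb{S}^2$, by Espinar and Mazet \cite{EspinarMazet}. In general there are many other examples. These include bands around the equator, domains bounded by homogeneous hypersurfaces \cite{Shklover}, and the domains in $\mathbb{S}^2$ and $\mathbb{S}^3$ constructed by Hines, Kolesar and McGrath \cite{HKM}.

Cavalcante and Nunes \cite{CN} computed the second variation of $\lambda_1$ and introduced the \emph{Morse index} $\Ind(\Omega)$ of an extremal domain. It counts the independent volume preserving deformations that decrease $\lambda_1$ to second order, and $\Omega$ is \emph{stable} when $\Ind(\Omega)=0$. Their main theorem is that stable extremal domains in $\mathbb{S}^2$ are geodesic disks. In higher dimensions they obtained the same conclusion when $\partial\Omega$ is minimal, and Kitano \cite{Kitano} has recently removed this hypothesis. Thus, in every dimension, an extremal domain other than a ball satisfies $\Ind(\Omega)\geq1$.

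These results correspond to the theorem of Barbosa, do Carmo and Eschenburg \cite{BdCE} on stable hypersurfaces of constant mean curvature. For hypersurfaces, much more is true. A closed minimal hypersurface of $\mathbb{S}^n$ which is not an equator has index at least $n+2$ (see \cite{Simons,ElSoufi}). Perdomo and Brasil \cite{PerdomoBrasil} proved that a closed non-umbilical hypersurface of constant mean curvature has index at least $n$ with respect to volume preserving variations; the value $n+1$ was obtained in \cite{ABP} for constant scalar curvature.

In this paper we show that the index of extremal domains also has a gap which grows with the dimension. Our first result needs no additional hypothesis.

\begin{theorem}\label{thmgeneral}
Let $\Omega\subset\mathbb{S}^n$ be an extremal domain. If $\Omega$ is not a geodesic ball, then
\[
\Ind(\Omega)\geq n-2.
\]
\end{theorem}

For $n=3$ this is Kitano's theorem, and for every $n\geq4$ it is stronger. The next result is new in all dimensions, including $n=2$.

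\begin{theorem}\label{thmsmall}
Let $\Omega\subset\mathbb{S}^n$ be an extremal domain with $\lambda_1(\Omega)\geq n$. If $\Omega$ is not a geodesic ball, then
\[
\Ind(\Omega)\geq n.
\]
\end{theorem}

The hypothesis holds whenever $\vol(\Omega)\leq\frac12\vol(\mathbb{S}^n)$, by the Faber--Krahn inequality. It also holds whenever $\partial\Omega$ has nonnegative mean curvature, by Reilly's estimate \cite[Theorem 4]{Reilly}, and so it covers the case of minimal boundary treated in \cite{CN}.

In several situations we reach the optimal value.

\begin{theorem}\label{thmsharp}
Let $\Omega\subset\mathbb{S}^n$ be an extremal domain which is not a geodesic ball. Then
\[
\Ind(\Omega)\geq n+1
\]
in each of the following cases:
\begin{enumerate}
\item $\Omega$ is invariant under the reflection in a hyperplane through the origin;
\item $\lambda_1(\Omega)=n$;
\item $\lambda_1(\Omega)\geq n$ and no nonzero vector of $\mathbb{R}^{n+1}$ is fixed by all the isometries of $\mathbb{S}^n$ preserving $\Omega$, as happens when $\Omega=-\Omega$.
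\end{enumerate}
For every $n\geq2$, there is a band around the equator which satisfies all three conditions and has index exactly $n+1$.
\end{theorem}

It follows that the least index of an extremal domain other than a ball lies between $n-2$ and $n+1$. We expect it to be $n+1$, but we have not been able to prove this. A counterexample would have no hyperplane of symmetry, and it would satisfy either $\lambda_1(\Omega)<n$, or $\lambda_1(\Omega)>n$ and $\Ind(\Omega)=n$. For $n=2,3$ and $\lambda_1(\Omega)<n$, we improve on \cite{CN,Kitano} only in case (1).

We end with the methods and their sources. Kitano \cite{Kitano} tests stability with the gradient of $u$ along the parallels of a well chosen axis. To prove Theorem \ref{thmgeneral} we use the same kind of test function along the orbits of a subgroup $\mathsf{SO}(3)$. The freedom in the choice of the subgroup, together with a Stiefel--Whitney class, lets us impose many orthogonality conditions at once. This produces a symmetry and reduces the problem to case (1) of Theorem \ref{thmsharp}. Rotational derivatives have long been used to relate Morse index and symmetry; see \cite{PacellaWeth,AbatangeloTerracini}. The test functions for Theorem \ref{thmsmall} are modelled on the combinations of position and normal coordinates in \cite{PerdomoBrasil}. We couple them with a gradient comparison with a radial solution, in the spirit of \cite{EspinarMarin}, and we complexify the index form, as is done for minimal spheres in \cite{MicallefMoore}. Case (2) of Theorem \ref{thmsharp} follows the classical argument for minimal hypersurfaces.

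\section{Basic definitions and the index form}\label{basic}

From now on $\Omega\subset\mathbb{S}^n$ is an extremal domain, $\lambda=\lambda_1(\Omega)$, and $u$ is the positive solution of \eqref{oep}. We write $H=\dive_{\partial\Omega}\nu$ and
\[
L=\Delta+\lambda,\qquad B=\partial_\nu+H.
\]
Volume elements are omitted from integrals. Since $\lambda$ is simple, every isometry preserving $\Omega$ preserves $u$.

A function $v\in C^\infty(\partial\Omega)$ with $\int_{\partial\Omega}v=0$ has an extension $\widehat v$ with $L\widehat v=0$, unique up to multiples of $u$. By \cite[Proposition 3.2]{CN}, the second derivative of $\lambda_1$ along a volume preserving deformation with normal velocity $v$ is a fixed positive multiple of
\[
Q(v)=\int_{\partial\Omega}v\,B\widehat v.
\]

\begin{definition}[\cite{CN}]
The \emph{Morse index} $\Ind(\Omega)$ is the largest dimension of a space of smooth functions on $\partial\Omega$ with zero mean on which $Q$ is negative definite.
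\end{definition}

It is more convenient to work with the form
\[
S(v,w)=\int_\Omega\big(\langle\nabla v,\nabla w\rangle-\lambda vw\big)+\int_{\partial\Omega}Hvw,\qquad v,w\in H^1(\Omega),
\]
without any constraint. We abbreviate $S(v)=S(v,v)$ for real $v$. We extend $S$ bilinearly to complex functions, so that $S(v,\bar v)=S(\re v)+S(\im v)$.

Let $\mu_1<\mu_2\leq\cdots$ be the eigenvalues of the Robin problem $L\phi+\mu\phi=0$, $B\phi=0$, with $L^2$-orthonormal eigenfunctions $\phi_1,\phi_2,\dots$. Let $N$ be the number of negative eigenvalues, and let $\mathcal K$ be the kernel of $S$. The elements of $\mathcal K$ are the smooth solutions of $Lv=0$, $Bv=0$, and they are real analytic in $\Omega$. Expanding in eigenfunctions, we see that
\begin{equation}\label{orth}
v\perp\phi_1,\dots,\phi_N\quad\Longrightarrow\quad S(v,\bar v)\geq0,\ \text{ with equality only if } v\in\mathcal K.
\end{equation}

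\begin{proposition}\label{indexprop}
Let $X$ be a finite dimensional real or complex subspace of $H^1(\Omega)$.
\begin{itemize}
\item[(i)] If $S(v,\bar v)\leq0$ on $X$ and $X\cap\mathcal K=\{0\}$, then $N\geq\dim X$.
\item[(ii)] If $S(v,\bar v)<0$ and $\int_{\partial\Omega}v=0$ for all nonzero $v\in X$, then $N\geq\dim X+1$.
\item[(iii)] $\Ind(\Omega)=N-1$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\dim X>N$, some nonzero $v\in X$ is orthogonal to $\phi_1,\dots,\phi_N$, so (i) follows from \eqref{orth}.

By \eqref{oep}, $S(u,v)=-\int_{\partial\Omega}v$ for every $v$. In particular $S(u)=0$ and $u\notin\mathcal K$. In the situation of (ii), $S$ is therefore nonpositive on the span of $X$ and $u$, and it vanishes there only on multiples of $u$. Now apply (i).

If $\int_{\partial\Omega}v=0$, then $Q(v)=S(\widehat v)$. Choosing $\widehat v$ linearly in $v$, we get $\Ind(\Omega)\leq N-1$ from (ii). Conversely, $S\geq0$ on $H^1_0(\Omega)$ and $\widehat v$ is $S$-orthogonal to $H^1_0(\Omega)$. Hence $Q(w|_{\partial\Omega})\leq S(w)$ for every smooth $w$ with zero boundary mean. Such functions form a subspace of dimension at least $N-1$ in the span of $\phi_1,\dots,\phi_N$. Their traces span a space of the same dimension on which $Q$ is negative definite.
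\end{proof}

For $a,b\in\mathbb{R}^{n+1}$, let $x_a=\langle x,a\rangle$, so that $\nabla^2x_a=-x_a\,g$, where $g$ is the round metric. Let $K_{ab}=x_a\nabla x_b-x_b\nabla x_a$ be the Killing field of the rotations in the plane of $a$ and $b$. We set
\[
w_a=\langle\nabla u,\nabla x_a\rangle,\qquad J_{ab}=K_{ab}u=x_aw_b-x_bw_a,\qquad z_a=w_a+x_au.
\]
If $J_{ab}\equiv0$, then $K_{ab}$ is tangent to $\partial\Omega$, and its flow preserves $\Omega$.

\begin{lemma}\label{jacobi}
For all $a,b\in\mathbb{R}^{n+1}$ the following hold.
\begin{itemize}
\item[(i)] $J_{ab}\in\mathcal K$.
\item[(ii)] $Lz_a=nz_a+2(\lambda-n)x_au$ and $Bz_a=0$.
\item[(iii)] For every smooth function $\gamma$ on $[0,\max u]$,
\[
\int_{\partial\Omega}J_{ab}=\int_\Omega\gamma(u)J_{ab}=\int_\Omega\gamma(u)|\nabla u|^2J_{ab}=0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
On $\partial\Omega$ we have $\nabla u=-\nu$ and $\Delta u=0$, whence $\nabla_\nu\nabla u=H\nu$. So every vector field $Y$ satisfies $B(Yu)=-\langle\nabla_\nu Y,\nu\rangle$. This vanishes for Killing fields, which also commute with $L$. This proves (i).

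The same formula gives $Bw_a=x_a$, while $B(x_au)=-x_a$. The Bochner formula gives $Lw_a=(n-2)w_a+2\lambda x_au$, while $L(x_au)=2w_a-nx_au$. Adding, we get (ii).

Since $\dive K_{ab}=0$, the first two integrals in (iii) vanish by the divergence theorem, applied to $K_{ab}$ and to $\big(\int_0^u\gamma\big)K_{ab}$. For the third, let $\Gamma''=\gamma$ and $\Gamma(0)=\Gamma'(0)=0$. By Green's formula,
\[
0=\int_\Omega\Gamma(u)LJ_{ab}=\int_\Omega\big(\gamma(u)|\nabla u|^2-\lambda u\Gamma'(u)+\lambda\Gamma(u)\big)J_{ab},
\]
and the last two terms integrate to zero by what we have just shown.
\end{proof}

We will also use the following notation. Given a subspace $V\subset\mathbb{R}^{n+1}$ of dimension $k\geq1$, let $y_V$ denote the orthogonal projection of a vector $y$ onto $V$. Put $\varrho=|x_V|$ and, where $\varrho>0$, put $\theta=x_V/\varrho$ and $\theta_c=\langle\theta,c\rangle$ for $c\in V$. Then
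\begin{equation}\label{theta}
\nabla\theta_c=\frac{c-\theta_c\theta}{\varrho},\qquad|\nabla\theta|^2=\frac{k-1}{\varrho^2},\qquad\Delta\theta=-\frac{k-1}{\varrho^2}\,\theta.
\end{equation}
The group $\mathsf O(V)$ acts on $\mathbb{S}^n$, trivially on $V^\perp$.

\section{Index of symmetric domains}\label{symmetric}

We begin with the domains that have a hyperplane of symmetry.

\begin{proposition}\label{reflection}
If $\Omega$ is invariant under the reflection in a hyperplane through the origin and is not a geodesic ball, then $N\geq n+2$.
\end{proposition}

\begin{proof}
Let $a_1$ be a unit normal of the hyperplane, and let
\[
V=\{b\in\mathbb{R}^{n+1}:J_{ba_1}\equiv0\}.
\]
This subspace contains $a_1$, and we complete $a_1$ to an orthonormal basis $a_1,\dots,a_k$ of $V$. The reflection and the rotations in the planes of $a_1$ and $a_i$ generate $\mathsf O(V)$. Thus $\Omega$ and $u$ are $\mathsf O(V)$-invariant, and in particular $k\leq n$.

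By invariance, $(\nabla u)_V$ is a multiple of $\theta$ where $\varrho>0$, and it vanishes where $\varrho=0$. Hence for $b\in V^\perp$ and $c\in V$ we have
\begin{equation}\label{fb}
J_{bc}=f_b\,\theta_c,\qquad\text{where}\quad f_b=x_b\langle\nabla u,\theta\rangle-\varrho\,w_b.
\end{equation}
The function $f_b$ is $\mathsf O(V)$-invariant, and the linear map $b\mapsto f_b$ is injective on $V^\perp$ by the definition of $V$. Extending $u$ to a smooth invariant function on $\mathbb{S}^n$, we see that $J_{bc}=O(\varrho)$. Since $f_b=\sum_i\theta_{a_i}J_{ba_i}$, it follows from \eqref{theta} that $f_b$ and $|f_b|\theta_c$ are Lipschitz.

We claim that some $f=f_{b_0}$ changes sign. If $k\leq n-1$, it suffices to take $b_0\neq0$ with $\int_\Omega f_{b_0}=0$. If $k=n$, let $b_0$ be a unit vector of $V^\perp$. Then $u$ is a function of the distance $r$ to $b_0$, and $f=u'(r)$. As $\Omega$ is not a ball, it is a band $\{r_1<r<r_2\}$ with $u(r_1)=u(r_2)=0$, so $u'$ changes sign.

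Consider the spaces
\[
X_1=\{|f|\theta_c:c\in V\},\qquad X_0=\{f_b+t|f|:b\in V^\perp,\ t\in\mathbb{R}\}.
\]
We have $S(|f|\theta_c)=S(f\theta_c)=0$, by \eqref{fb} and Lemma \ref{jacobi}. For $c\neq0$, the function $|f|\theta_c$ equals the nonzero analytic function $J_{b_0c}$ on one nonempty open set and $-J_{b_0c}$ on another, so it is not analytic. Hence $X_1\cap\mathcal K=\{0\}$. In view of \eqref{fb}, this also shows that $|f|$ is not of the form $f_b$. Therefore
\[
\dim X_1=k,\qquad\dim X_0=n+2-k.
\]

Let $v=f_b+t|f|\in X_0$. Then $v\theta_{a_i}=J_{ba_i}+t|f|\theta_{a_i}$, so $S(v\theta_{a_i})=0$. Summing over $i$ and using $|\theta|=1$ and \eqref{theta}, we obtain
\[
S(v)=-(k-1)\int_\Omega\frac{v^2}{\varrho^2}\leq0.
\]
Suppose that $v\in\mathcal K$. If $k\geq2$, the last formula gives $v=0$. If $k=1$, then on the nonempty open set $\{x_{a_1}>0,\ f>0\}$ the function $v$ agrees with $J_{ba_1}+tJ_{b_0a_1}$, which is odd under the reflection. By analyticity $v$ is odd. It is also even, so again $v=0$.

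Finally, the elements of $X_0$ are even and those of $X_1$ are odd under $-\mathrm{Id}\in\mathsf O(V)$, and this isometry preserves $S$ and $\mathcal K$. It follows that $S\leq0$ on $X_0\oplus X_1$ and that $(X_0\oplus X_1)\cap\mathcal K=\{0\}$. Proposition \ref{indexprop}(i) gives $N\geq n+2$.
\end{proof}

Next we show that this bound is attained. Fix a unit vector $e$, and use polar coordinates $x=\cos r\,e+\sin r\,\theta$ with $\theta\in\mathbb{S}^{n-1}\subset e^\perp$. For $0<r_0<\pi/2$, the band $\{r_0<r<\pi-r_0\}$ is extremal, since its isometries act transitively on its boundary. Its first eigenvalue is continuous in $r_0$, and tends to $0$ as $r_0\to0$ and to $\infty$ as $r_0\to\pi/2$. So one of these bands, which we call $A$, has $\lambda_1(A)=n$.

\begin{proposition}\label{band}
$\Ind(A)=n+1$.
\end{proposition}

\begin{proof}
By Propositions \ref{indexprop} and \ref{reflection}, we only need to show that $N\leq n+2$. Separate variables as $v=f(r)Y_\ell(\theta)$, where $Y_\ell$ is a normalized spherical harmonic of degree $\ell$ and $f$ is even or odd about $r=\pi/2$. Then $S(v)$ equals
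\[
S_\ell(f)=S_0(f)+\ell(\ell+n-2)\int\frac{f^2}{\sin^2r}\,dm,\qquad dm=\sin^{n-1}r\,dr.
\]
For each $\ell$ and each parity, this is the form of a regular Sturm--Liouville problem on $[r_0,\pi/2]$. It has at most one negative eigenvalue, because it is nonnegative when $f(r_0)=0$. Thus $\ell=0$ contributes at most $2$ to $N$.

Since $(\sin^{n-1}r\,u')'<0$ and $u'(\pi/2)=0$, we have $u'>0$ on $[r_0,\pi/2)$. For $a\perp e$ we have
\[
J_{ea}=u'(r)\,\theta_a,\qquad z_a=\big(u'(r)\cos r+u(r)\sin r\big)\theta_a.
\]
Both radial factors are positive on $[r_0,\pi/2)$. By Lemma \ref{jacobi}, they are therefore the first odd and the first even eigenfunction of $S_1$, with eigenvalues $0$ and $-n$ respectively. So $\ell=1$ contributes exactly $n$. For $\ell\geq2$ we have $\ell(\ell+n-2)\geq(n-1)+(n+1)$, and hence
\[
S_\ell(f)\geq S_1(f)+(n+1)\int f^2\,dm\geq\int f^2\,dm.
\]
These degrees contribute nothing.
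\end{proof}

\section{Proof of Theorem \ref{thmgeneral}}

We may assume that $n\geq3$. Let $G$ be the Grassmannian of three-dimensional subspaces of $\mathbb{R}^{n+1}$. For $V\in G$, define $W=W^V:\overline\Omega\to V$ by
\[
W=\varrho\,\big((\nabla u)_V-\langle\nabla u,\theta\rangle\theta\big),
\]
and by $W=0$ where $\varrho=0$. This is the gradient of $u$ with respect to the variable $\theta\in\mathbb{S}^2$. It depends continuously on $(V,x)$. We write $W_1,W_2,W_3$ for its components in an orthonormal basis $a_1,a_2,a_3$ of $V$.

\begin{lemma}\label{trace}
The functions $W_i$ are Lipschitz and $\sum_iS(W_i)=0$. If all three belong to $\mathcal K$, then $\Omega$ is $\mathsf O(V)$-invariant.
\end{lemma}

\begin{proof}
Use the basis to define a cross product on $V$, and let
\[
J=x_V\times(\nabla u)_V=(J_{a_2a_3},J_{a_3a_1},J_{a_1a_2}).
\]
Then $J$ is smooth, $J=O(\varrho)$, $\langle J,\theta\rangle=0$ and $W=J\times\theta$. In particular $|W|=|J|$, and $W$ is Lipschitz by \eqref{theta}.

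Let a prime denote the derivative along a tangent vector at a point where $\varrho>0$. In $W'=J'\times\theta+J\times\theta'$, the first term is orthogonal to $\theta$ and the second is parallel to $\theta$. Since $\langle J',\theta\rangle=-\langle J,\theta'\rangle$, we get
\[
|W'|^2=|J'|^2+|J|^2|\theta'|^2-2\langle J,\theta'\rangle^2.
\]
Sum over an orthonormal frame. By \eqref{theta}, the last two terms give $2|J|^2/\varrho^2$ and $-2|J|^2/\varrho^2$. Hence $|\nabla W|=|\nabla J|$, and $\sum_iS(W_i)$ equals the corresponding sum for the components of $J$. That sum is zero by Lemma \ref{jacobi}(i).

Suppose now that each $W_i\in\mathcal K$. Then $\Delta W=-\lambda W$ is orthogonal to $\theta$, and $\Delta\theta$ is orthogonal to $W$. Therefore, where $\varrho>0$,
\[
0=\Delta\langle W,\theta\rangle=2\sum_i\langle\nabla W_i,\nabla\theta_{a_i}\rangle=\frac{2}{\varrho^2}\dive_\theta W=\frac{2}{\varrho^2}\Delta_\theta u.
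\]
Here $\dive_\theta$ and $\Delta_\theta=\sum_{i<j}K_{a_ia_j}^2$ act in the variable $\theta\in\mathbb{S}^2$. As $u=0$ on $\partial\Omega$, integration by parts gives
\[
0=\int_\Omega u\,\Delta_\theta u=-\int_\Omega|J|^2.
\]
So $\Omega$ is invariant under $\mathsf{SO}(V)$, which has the same orbits as $\mathsf O(V)$.
\end{proof}

\begin{lemma}\label{topology}
Any $n-2$ continuous sections of the tautological bundle $\mathcal E\to G$ have a common zero.
\end{lemma}

\begin{proof}
The bundle $\mathcal E^{\oplus(n-2)}$ has rank $3(n-2)=\dim G$. Let $e_1,\dots,e_{n-2}$ be orthonormal. The section $V\mapsto\big((e_1)_V,\dots,(e_{n-2})_V\big)$ vanishes only at $V_0=\{e_1,\dots,e_{n-2}\}^\perp$. Its derivative there sends $\Lambda\in\operatorname{Hom}(V_0,V_0^\perp)$ to $(\Lambda^*e_1,\dots,\Lambda^*e_{n-2})$, and so it is an isomorphism. Thus the top Stiefel--Whitney class of $\mathcal E^{\oplus(n-2)}$ is nonzero, and every section has a zero (see \cite{MilnorStasheff}).
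\end{proof}

Suppose now that $\Omega$ is not a ball and that $\Ind(\Omega)\leq n-3$, that is, $N\leq n-2$. The maps
\[
V\longmapsto\int_\Omega\phi_j\,W^V\in V,\qquad j=1,\dots,n-2,
\]
are continuous sections of $\mathcal E$. By Lemma \ref{topology}, there is $V\in G$ for which $W_1,W_2,W_3$ are all orthogonal to $\phi_1,\dots,\phi_N$. By \eqref{orth} we have $S(W_i)\geq0$. These three numbers add up to zero, so they vanish, and \eqref{orth} gives $W_i\in\mathcal K$. By Lemma \ref{trace}, $\Omega$ is $\mathsf O(V)$-invariant, and hence it has a hyperplane of symmetry. Proposition \ref{reflection} now gives $N\geq n+2$, a contradiction. \qed

\section{Proof of Theorem \ref{thmsmall}}\label{small}

Assume that $\lambda\geq n$. We compare $\Omega$ with the geodesic ball $\{x_e>s_0\}$ that has the same first eigenvalue. Since $\lambda\geq n$, we have $s_0\in[0,1)$, and we put $\sigma_0=\sqrt{1-s_0^2}$. The solution of \eqref{oep} on this ball is $U(x_e)$, where $U$ is analytic at $t=1$, positive on $(s_0,1]$, and satisfies
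\begin{equation}\label{ode}
(1-t^2)U''-ntU'+\lambda U=0,\qquad U(s_0)=0,\qquad U'(s_0)=1/\sigma_0.
\end{equation}
We continue $U$ as a solution of this equation to $[s_0,\infty)$ and put $h=U'$.

\begin{lemma}\label{odelemma}
On $[s_0,\infty)$ we have $h>0$, and $\eta=h'/h$ satisfies $\eta\geq0$ and $\eta'\leq0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{ode} gives
\begin{equation}\label{odeh}
(1-t^2)h''-(n+2)th'+(\lambda-n)h=0.
\end{equation}
With $p=|1-t^2|$, equations \eqref{ode} and \eqref{odeh} read, for $t\neq1$,
\[
(t^2-1)\big(p^{n/2}h\big)'=\lambda p^{n/2}U,\qquad(t^2-1)\big(p^{n/2+1}h'\big)'=(\lambda-n)p^{n/2+1}h.
\]
Note that $h(1)=\lambda U(1)/n>0$. Integrating the first equation from $t=1$, we find that $h>0$ on $[s_0,1]$, and that $h>0$ to the right of $1$ as long as $U>0$, hence for all $t>1$. The second equation then gives $h'\geq0$ in the same way.

By \eqref{odeh}, $(1-t^2)(\eta'+\eta^2)=(n+2)t\eta-(\lambda-n)$. Differentiating this and setting $\Phi=p^{n/2+2}h^2$, we obtain
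\[
(1-t^2)(\Phi\eta')'=\Phi\,\big((n+2)\eta+2t\eta^2\big)\geq0.
\]
So $\Phi\eta'$ attains its maximum at $t=1$, where it vanishes.
\end{proof}

In particular, $U$ is a diffeomorphism of $[s_0,\infty)$ onto $[0,\infty)$, and we can define $s\in C^\infty(\overline\Omega)$ by
\[
u=U(s).
\]
From now on $h$, $\eta$ and $\eta'$ are evaluated at $s$. We also define
\[
P=1-s^2-|\nabla s|^2,\qquad T=\nabla^2s+s\,g,\qquad\psi_a=\langle\nabla s,\nabla x_a\rangle+s\,x_a.
\]
On the ball itself we would have $s=x_e$, $P=0$, $T=0$ and $\psi_a=\langle e,a\rangle$. On $\partial\Omega$ we have $s=s_0$, $\nabla s=-\sigma_0\nu$ and $P=0$. Let
\[
\Delta_hy=h^{-2}\dive(h^2\nabla y)=\Delta y+2\eta\langle\nabla s,\nabla y\rangle.
\]

\begin{lemma}\label{gradient}
If $\Omega$ is not a geodesic ball, then $T\not\equiv0$, $P\geq0$, and $s<1$ on $\overline\Omega$.
\end{lemma}

\begin{proof}
From $\Delta u=-\lambda u$ and \eqref{ode} we get $\Delta s=-ns+\eta P$. The definitions and $\operatorname{Ric}=(n-1)g$ then give
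\begin{equation}\label{first}
\tr T=\eta P,\qquad\dive T=\nabla(\eta P),\qquad\nabla P=-2T\nabla s,\qquad\nabla\psi_a=T\nabla x_a.
\end{equation}
Hence $\Delta P=-2\langle\nabla(\eta P),\nabla s\rangle-2\langle T,T-sg\rangle$, that is,
\begin{equation}\label{bochner}
\Delta_hP=-2|T|^2+2\big(s\eta-\eta'|\nabla s|^2\big)P.
\end{equation}

If $T\equiv0$, then every $\psi_a$ is constant. This means that $\nabla s+sx$ is a constant vector $e$, which has unit length because $P=0$ on $\partial\Omega$. Thus $s=x_e$ and $\Omega=\{x_e>s_0\}$ is a ball. So $T\not\equiv0$, and $P\not\equiv0$ by \eqref{bochner}. By Lemma \ref{odelemma}, the coefficient of $P$ in \eqref{bochner} is nonnegative. The strong maximum principle gives $P>0$ in $\Omega$, and therefore $s<1$.
\end{proof}

Suppose that $\Omega$ is not a ball. By Lemma \ref{gradient}, the function $\rho=\arccos s$ is smooth on $\overline\Omega$, and
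\begin{equation}\label{lip}
|\nabla\rho|^2=1-\frac{P}{1-s^2}\leq1.
\end{equation}
We extend $x_a$ and $\psi_a$ complex linearly to $a\in\mathbb{C}^{n+1}$, and we take as test functions
\begin{equation}\label{test}
v_a=h\,\big(x_a-e^{i\rho}\psi_a\big).
\end{equation}

\begin{proposition}\label{identity}
For every $a\in\mathbb{C}^{n+1}$,
\[
S(v_a,\overline{v_a})=-\int_\Omega h^2\Big[\big(|T|^2-\eta'P^2\big)|x_a|^2+\big(n-|\nabla\rho|^2\big)|\psi_a|^2\Big].
\]
\end{proposition}

\begin{proof}
See Appendix \ref{appendix}.
\end{proof}

By Lemma \ref{odelemma} and \eqref{lip}, the integrand is at least $h^2|T|^2|x_a|^2$. We know that $T\not\equiv0$, and $x_a\neq0$ almost everywhere when $a\neq0$. Hence
\begin{equation}\label{negative}
S(v_a,\overline{v_a})<0\qquad\text{for all } a\in\mathbb{C}^{n+1}\setminus\{0\}.
\end{equation}
In particular the functions $v_a$ form a complex space of dimension $n+1$. By Proposition \ref{indexprop}, $N\geq n+1$ and $\Ind(\Omega)\geq n$. \qed

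\section{Proof of Theorem \ref{thmsharp}}

By Proposition \ref{indexprop}(iii), we must show that $N\geq n+2$. Case (1) is Proposition \ref{reflection}.

In case (2), Lemma \ref{jacobi}(ii) gives $Lz_a=nz_a$ and $Bz_a=0$. Suppose that $z_a\equiv0$ for some unit vector $a$. Then $\nabla x_a$ is tangent to $\partial\Omega$, so $\partial\Omega$ is a union of half great circles from $-a$ to $a$. Each of them is tangent to $\partial\Omega$ at $a$. Thus $\partial\Omega$ lies in a great sphere and $\Omega$ is a hemisphere, which is excluded. Therefore $-n$ is an eigenvalue of multiplicity at least $n+1$. Since $\mu_1$ is simple, $\mu_1<-n$, and so $N\geq n+2$.

In case (3), the vectors $\int_{\partial\Omega}x$ and $\int_{\partial\Omega}\nu$ are fixed by all the isometries preserving $\Omega$, so they vanish. On $\partial\Omega$, the functions $h$ and $\rho$ are constant and $\psi_a=s_0x_a-\sigma_0\langle\nu,a\rangle$. Hence the functions \eqref{test} satisfy $\int_{\partial\Omega}v_a=0$. By \eqref{negative} and Proposition \ref{indexprop}(ii), $N\geq n+2$.

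Finally, the band $A$ of Proposition \ref{band} satisfies all three conditions and has index $n+1$. \qed

\appendix
\section{Proof of Proposition \ref{identity}}\label{appendix}

We keep the notation of Section \ref{small} and abbreviate $\xi=x_a$ and $\psi=\psi_a$. Thus $\langle\nabla s,\nabla\xi\rangle=\psi-s\xi$. It is convenient to conjugate by $h$:
\[
\widetilde S(y_1,y_2)=S(hy_1,hy_2),\qquad\widetilde Ly=h^{-1}L(hy),\qquad\widetilde By=h^{-1}B(hy).
\]
Then
\begin{equation}\label{green}
\widetilde S(y_1,y_2)=-\int_\Omega h^2y_2\widetilde Ly_1+\int_{\partial\Omega}h^2y_2\widetilde By_1.
\end{equation}

We first compute these operators on $\xi$ and $\psi$. From $\Delta s=-ns+\eta P$, $|\nabla s|^2=1-s^2-P$ and \eqref{odeh}, we obtain
\begin{equation}\label{Ls}
\Delta_hs=2\eta(1-s^2)-ns-\eta P,\qquad\widetilde L=\Delta_h+n+2s\eta-\eta'P.
\end{equation}
By \eqref{first},
\begin{equation}\label{swap}
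\langle\nabla P,\nabla\xi\rangle=-2\langle\nabla s,\nabla\psi\rangle
\end{equation}
and $\Delta\psi=\langle\nabla(\eta P),\nabla\xi\rangle-\eta P\xi$. Hence $\Delta_h\psi=\eta'P(\psi-s\xi)-\eta P\xi$. Also $\Delta_h\xi=-n\xi+2\eta(\psi-s\xi)$. It follows that
\begin{equation}\label{Lxi}
\widetilde L\xi=2\eta\psi-\eta'P\xi,\qquad\widetilde L\psi=s\widetilde L\xi+n\psi-\eta P\xi.
\end{equation}

On $\partial\Omega$, put $\delta=(n-1)s_0/\sigma_0-H$. Equation \eqref{ode} gives $\eta(s_0)=ns_0/\sigma_0^2$, so
\[
\widetilde B=\partial_\nu+H-\sigma_0\eta(s_0)=\partial_\nu-\delta-s_0/\sigma_0.
\]
Since $P=0$ on $\partial\Omega$, \eqref{first} shows that $\tr T=0$ and that $T\nu$ is normal there. The trace of $T$ along $\partial\Omega$ is $-\sigma_0H+(n-1)s_0=\sigma_0\delta$, and hence $T\nu=-\sigma_0\delta\nu$. We also have $\partial_\nu\xi=-(\psi-s_0\xi)/\sigma_0$, so \eqref{first} gives $\partial_\nu\psi=\delta(\psi-s_0\xi)$. Therefore
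\begin{equation}\label{Bxi}
\widetilde B\xi=-\psi/\sigma_0-\delta\xi,\qquad\widetilde B\psi=s_0\widetilde B\xi,\qquad\partial_\nu P=-2\sigma_0^2\delta.
\end{equation}

\medskip
\noindent\emph{Step 1.} We show that, for real $a$,
\begin{equation}\label{realid}
\begin{aligned}
I(a)&:=\widetilde S(\xi,\xi)-2\widetilde S(\xi,s\psi)+\widetilde S(\psi,\psi)\\
&\phantom{:}=-\int_\Omega h^2\Big[\big(|T|^2-\eta'P^2\big)\xi^2+n\psi^2\Big].
\end{aligned}
\end{equation}
By \eqref{green} and \eqref{Bxi},
\[
I(a)=-\int_\Omega h^2\big[(\xi-2s\psi)\widetilde L\xi+\psi\widetilde L\psi\big]+\int_{\partial\Omega}h^2(\xi-s_0\psi)\widetilde B\xi.
\]
Consider the vector field
\[
Y=s\,(\xi\nabla\psi-\psi\nabla\xi)+\xi\psi\nabla s+\tfrac12\xi^2\nabla P.
\]
On $\partial\Omega$, by \eqref{Bxi},
\[
\langle Y,\nu\rangle=s_0\big(\xi\widetilde B\psi-\psi\widetilde B\xi\big)-\sigma_0\xi\psi-\sigma_0^2\delta\xi^2=(\xi-s_0\psi)\widetilde B\xi.
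\]
In the divergence of $h^2Y$, the terms $\pm\psi\langle\nabla s,\nabla\xi\rangle$ cancel, and the terms $2\xi\langle\nabla s,\nabla\psi\rangle$ and $\xi\langle\nabla\xi,\nabla P\rangle$ cancel by \eqref{swap}. What remains is
\[
h^{-2}\dive(h^2Y)=s\big(\xi\widetilde L\psi-\psi\widetilde L\xi\big)+\xi\psi\,\Delta_hs+\tfrac12\xi^2\Delta_hP.
\]
By the divergence theorem, $I(a)=\int_\Omega h^2F$, where
\[
F=-(\xi-s\psi)\widetilde L\xi-(\psi-s\xi)\widetilde L\psi+\xi\psi\,\Delta_hs+\tfrac12\xi^2\Delta_hP.
\]
Substituting \eqref{Lxi}, \eqref{Ls} and \eqref{bochner}, we find
\begin{align*}
F={}&-(1-s^2)\,\xi\,(2\eta\psi-\eta'P\xi)-(\psi-s\xi)(n\psi-\eta P\xi)\\
&+\xi\psi\big(2\eta(1-s^2)-ns-\eta P\big)+\xi^2\big(-|T|^2+s\eta P-\eta'P(1-s^2-P)\big)\\
={}&-n\psi^2-\big(|T|^2-\eta'P^2\big)\xi^2.
\end{align*}
This proves \eqref{realid}.

\medskip
\noindent\emph{Step 2.} Now let $a=a_1+ia_2$ with $a_1,a_2$ real, and put $\sigma=\sin\rho$, so that $e^{i\rho}=s+i\sigma$. Expanding \eqref{test}, and using that $|e^{i\rho}\psi|=|\psi|$ and
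\[
|\nabla(e^{i\rho}\psi)|^2=|\nabla\psi|^2+|\nabla\rho|^2|\psi|^2+2\langle\nabla\rho,\im(\bar\psi\nabla\psi)\rangle,
\]
we obtain
\begin{equation}\label{expand}
\begin{aligned}
S(v_a,\overline{v_a})={}&I(a_1)+I(a_2)+\int_\Omega h^2|\nabla\rho|^2|\psi|^2\\
&+2\int_\Omega h^2\langle\nabla\rho,\im(\bar\psi\nabla\psi)\rangle-2\im\widetilde S(\xi,\sigma\bar\psi).
\end{aligned}
\end{equation}
In view of \eqref{realid}, it remains to show that the two terms in the second line vanish.

Put $\omega=\im(\xi\bar\psi)=-J_{a_1a_2}/h$. Recall that $P=1-s^2-|\nabla u|^2/h^2$, and that $s$ is a smooth function of $u$ with $\max s<1$. By Lemma \ref{jacobi}(iii), for every smooth function $\gamma$ on $[s_0,1)$,
\begin{equation}\label{vanish}
\int_{\partial\Omega}\omega=\int_\Omega\gamma(s)\,\omega=\int_\Omega\gamma(s)P\omega=0.
\end{equation}
Let $\rho_0=\arccos s_0$. Since $\rho-\rho_0$ vanishes on $\partial\Omega$, integration by parts and \eqref{Lxi} give
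\begin{align*}
\int_\Omega h^2\langle\nabla\rho,\im(\bar\psi\nabla\psi)\rangle&=-\int_\Omega h^2(\rho-\rho_0)\im\big(\bar\psi\widetilde L\psi\big)\\
&=\int_\Omega h^2(\rho-\rho_0)(s\eta'+\eta)P\omega=0.
\end{align*}
For the last term of \eqref{expand}, we write
\[
\widetilde S(\xi,\sigma\bar\psi)=\widetilde S\big(\xi,(\sigma-\sigma_0)\bar\psi\big)+\sigma_0\widetilde S(\bar\psi,\xi).
\]
By \eqref{green}, \eqref{Lxi} and \eqref{Bxi},
\begin{align*}
\im\widetilde S\big(\xi,(\sigma-\sigma_0)\bar\psi\big)&=\int_\Omega h^2(\sigma-\sigma_0)\eta'P\omega,\\
\im\widetilde S(\bar\psi,\xi)&=-\int_\Omega h^2(n+2s\eta)\,\omega-\frac{s_0}{\sigma_0}\int_{\partial\Omega}h^2\omega.
\end{align*}
Both vanish by \eqref{vanish}, because $h$ is constant on $\partial\Omega$. The proposition follows. \qed

\end{document}
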